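\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\VBP}{\mathsf{VBP}}
\newcommand{\VP}{\mathsf{VP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\title{\textbf{Border Complexity of Skew Circuits and\\ Partially Commutative Branching Programs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The class $\VBP$ can be defined by determinants, by algebraic branching programs (ABPs), or by skew circuits. Whether it is closed under approximation is a central open question in border complexity. For ABPs in noncommuting variables, closure follows from Nisan's rank characterization. That characterization is lost as soon as some variables commute. It also fails for noncommutative skew circuits, which are exponentially stronger than noncommutative ABPs.

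We prove closure in both settings. Suppose that the $n$ variables form $k$ classes, and that two distinct variables commute exactly when they lie in different classes. Then every limit of ABPs of size $s$ has an ABP of size $(ns)^{O(k^3)}$, whatever the order of approximation. Using the case $k=2$, we show that every limit of noncommutative skew circuits of size $s$ has a skew circuit of size $s^{O(1)}$. The question for $\VBP$ itself is the case $k=n$, and it remains open.
\end{abstract}

\section{Introduction}

An \emph{algebraic branching program} (ABP) is a directed acyclic graph with a source, a sink, and affine forms on its edges. It computes the sum, over all source--sink paths, of the product of the labels in the order of the path. Its size is its number of vertices. A circuit is \emph{skew} if every product gate has a child that is a variable or a constant. Over commuting variables, polynomial-size ABPs, skew circuits and symbolic determinants all define the same class $\VBP$~\cite{MP08}.

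Let $g$ be a polynomial over $\C(\e)$. If no coefficient of $g$ has a pole at $\e=0$, then $f=\lim_{\e\to0}g$ is defined, and we say that $g$ \emph{approximates} $f$. A class is \emph{closed under approximation} if every family approximated within the class over $\C(\e)$ already belongs to it over $\C$. The constants used to compute $g$ may have poles of exponential order, so recovering $f$ by interpolation in $\e$ is too expensive. The question whether $\VBP$ is closed comes from geometric complexity theory~\cite{MS01}; see also~\cite{Bur04}. The recent superpolynomial lower bounds for the permanent~\cite{Cla26,OAI26} hold for approximation as well, and they do not decide it.

Closure is known for some restricted models. Nisan~\cite{Nis91} expressed the size of a homogeneous noncommutative ABP as a sum of matrix ranks. Hence such ABPs, and read-once oblivious ABPs (ROABPs), are closed; see~\cite{BIMPS20}. Chatterjee, Ghosh, Gurjar and Raj~\cite{CGGR23} proved closure for symbolic determinants with rank one coefficient matrices, using weight splitting for valuated matroids. Limits of depth-three circuits of bounded top fan-in lie in $\VBP$~\cite{DDS21}.

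We study the models between Nisan's and $\VBP$. Let $X_1,\dots,X_k$ be disjoint sets of variables, called \emph{tapes}, with $n$ variables in all. A \emph{$k$-tape ABP} over a field $\F$ is an ABP evaluated in the algebra
\[
\F\langle X_1\rangle\otimes\cdots\otimes\F\langle X_k\rangle .
\]
Thus variables from different tapes commute, and there are no other relations. For $k=1$ this is Nisan's model, and for $k=n$ it is the general commutative ABP. Already for $k=2$, one monomial can be read in exponentially many orders. Poles arising from different orders can cancel, as they can in $\VBP$.

\paragraph*{Our Results.}
The first theorem gives closure for any constant number of tapes, and a quasi-polynomial bound for polylogarithmically many. There is no restriction on the width, on the ranks of the coefficient matrices, or on the number of times a variable is read.

\begin{theorem}\label{thm:tapes}
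Let $g$ be computed by a $k$-tape ABP of size $s$ over $\C(\e)$, and suppose that $f=\lim_{\e\to0}g$ exists. Then $f$ is computed by a $k$-tape ABP of size $(ns)^{O(k^3)}$ over $\C$.
\end{theorem}

Without commutativity, the definitions of $\VBP$ by ABPs and by skew circuits come apart. The palindrome polynomial has small skew circuits but needs ABPs of exponential size~\cite{Nis91}. Lower bounds for skew circuits were proved by Limaye, Malod and Srinivasan~\cite{LMS16}. The second theorem shows that this stronger noncommutative analogue of $\VBP$ is also closed.

\begin{theorem}\label{thm:skew}
Let $g$ be computed by a noncommutative skew circuit of size $s$ over $\C(\e)$, and suppose that $f=\lim_{\e\to0}g$ exists. Then $f$ is computed by a noncommutative skew circuit of size $s^{O(1)}$ over $\C$.
\end{theorem}

\paragraph*{A subclass of $\VBP$.}
Call a commutative ABP \emph{$k$-ordered} if each label involves at most one variable, and the variables split into $k$ totally ordered classes such that every source--sink path reads each class in non-decreasing order. ROABPs are $1$-ordered, and every ABP can be made $n$-ordered. Different paths may interleave the classes in different ways.

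\begin{corollary}\label{cor:ordered}
A limit of $k$-ordered ABPs of size $s$ has an ABP of size $(ns)^{O(k^3)}$. In particular, for constant $k$ the closure of this class lies in $\VBP$.
\end{corollary}

\paragraph*{Identity proofs and closure.}
It was noticed in~\cite{CGGR23} that the classes whose closure is understood also have efficient identity tests. We record one formal connection of this kind, valid for general commutative circuits. It uses the equational proofs of Hrube\v{s} and Tzameret~\cite{HT15}, recalled in Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:proofs}
Let $\Phi$ be a circuit of size $s$ over $\C[\e]$ that computes $\e^qf+\e^{q+1}h$, where $q\ge1$, $f$ is over $\C$ and $h$ is over $\C[\e]$. If the identity $\Phi=0$ has an equational proof of size $t$ over the ring $\C[\e]/(\e^q)$, then $f$ has a circuit of size $O(s+t)$ over $\C$.
\end{proposition}

Clearing denominators brings any approximating circuit to this form. So if $\VP$ is not closed, then equational proofs over these rings have no polynomial size bound independent of $q$.

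\paragraph*{Proof idea of the main results.}
Single out a tape $X$ and write $f=\sum_w f_w\,w$, where $w$ runs over the words in $X$. The Hankel matrix $(f_{uv})$ has its entries in the algebra of the other tapes. Its rank is at most $sM$ under every substitution of $M\times M$ matrices, because this property passes to limits. So $f$ is given by a short rational expression in polynomially many of the $f_w$, and these are limits on $k-1$ tapes. To remove the divisions, we need a \emph{small} matrix substitution at which the expression is defined. We obtain one using only the approximating program.

Treating the other tapes as a division ring goes back to Harju and Karhum\"aki~\cite{HK91}. The closest earlier work is by Arvind, Chatterjee and Mukhopadhyay~\cite{ACM24}, who used tensor products of matrix substitutions for identity testing in this model. Lemmas~\ref{lem:division} and~\ref{lem:shrink} adapt the regularity and blow-up reduction arguments of~\cite{IQS18,DM17,ACM24}. Removing divisions by expansion around a matrix point is an idea of Hrube\v{s} and Wigderson~\cite{HW15}.

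A skew circuit reads a word from both ends. It would be a $2$-tape ABP if the two ends always met at the same position. They do not, and poles cancel between different meeting positions. Repairing the positions one after another would raise the size to a power each time. Instead, we consider the sum of all terms that meet at or before position $c$. Up to a polynomial without poles, it is minus the sum of the terms that meet after $c$. The first description bounds a Hankel rank, and the second bounds the complexity of the Hankel entries. Lemma~\ref{lem:interpolation} combines the two into a small $2$-tape ABP with the same poles. These corrections are built independently for each $c$, and they telescope. The role of weight splitting in~\cite{CGGR23} is played here by a noncommutative version due to Hirai~\cite{Hir19}.

\paragraph*{Discussion.}
These results fall short of deciding whether $\VBP=\overline{\VBP}$: for $k=n$, Theorem~\ref{thm:tapes} is weaker than listing all monomials. A set-multilinear ABP of degree $d$ is a $d$-tape ABP. So improving the exponent $O(k^3)$ to $o(k)$ would already beat the trivial bound $n^d$ for limits of arbitrary such programs. We also do not know whether Theorem~\ref{thm:skew} extends to all noncommutative circuits, for which exponential lower bounds are now known; see~\cite{Raz26}.

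\section{Preliminaries and Notations}

Put $\K=\C(\e)$, and let $\val$ be the order of vanishing at $\e=0$, with $\val(0)=\infty$. For a polynomial or a matrix, $\val$ is the minimum over the coefficients or the entries. On commutative polynomials it is multiplicative, so it extends to rational functions. An object is \emph{integral} if its valuation is nonnegative. We write $g\equiv h$ if $g-h$ is integral. Degree bounds $d$ are taken to be at least $2$.

\paragraph*{Branching programs.}
Given a tape $X$, we write $g=\sum_{w\in X^*}g_w\,w$, where each $g_w$ involves only the other tapes.

\begin{observation}\label{obs:ops}
Let $g$ have degree at most $d$ and an ABP of size $s$. Each of the following has an ABP of size at most $s(d+1)$.
\begin{enumerate}
\item A homogeneous component of $g$ with respect to any set of variables.
\item For $c\ge0$ and $w\in X^*$, the polynomial $h$ such that $hw$ is the sum of the terms of $g$ whose $X$-word consists of $c$ letters followed by $w$. For $c=0$, this is $g_w$.
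\end{enumerate}
\end{observation}
\begin{proof}
Attach to each vertex a counter for the number of relevant letters read so far. In the second case, once the counter has reached $c$, replace the $X$-part of each label by its coefficient at the next letter of $w$.
\end{proof}

We also use series and parallel composition. Suppose an expression is built by sums and products from $t$ matrices of dimension at most $m$, whose entries have ABPs of size $S$. Then its entries have ABPs of size $O(tm^2S)$.

\begin{observation}\label{obs:hankel}
If $g$ has an ABP of size $s$, then $g_{uv}=\alpha_u\beta_v$ for all $u,v\in X^*$. Here $\alpha_u$ is a row and $\beta_v$ is a column, both of length $s$, over the algebra of the other tapes.
\end{observation}
\begin{proof}
Write the nilpotent adjacency matrix as $L+\sum_{x\in X}A_xx$, where $L$ does not involve $X$, and put $W=(I-L)^{-1}$. Then $g_{x_1\cdots x_m}$ is the source--sink entry of $WA_{x_1}W\cdots A_{x_m}W$. Cut this product after the letters of $u$.
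\end{proof}

\paragraph*{Matrix points.}
Let $\B_\F=\F\langle Y_1\rangle\otimes\cdots\otimes\F\langle Y_\ell\rangle$. A \emph{point} $P$ of \emph{shape} $(N_1,\dots,N_\ell)$ assigns an $N_j\times N_j$ matrix $P_y$ to each $y\in Y_j$. Its \emph{dimension} is $M=\prod_jN_j$. We obtain the $M\times M$ matrix $h(P)$ by letting $P_y$ act on the $j$th tensor factor. Matrices over $\B_\F$ are evaluated blockwise. For $\ell=0$ there is a single point, of dimension $1$.

A nonzero element of $\B_\C$ of degree $d$ is nonzero at some complex point: let each tape act by left multiplication on the words of length at most $d$. Applying this to the leading coefficient in $\e$ gives the following fact.
\begin{equation}\label{eq:test}
\text{If $h\in\B_\K$ is integral at every complex point, then $h$ is integral.}
\end{equation}
For complex points $P,Q$ and an indeterminate $t$, we write $P+tQ$ for the point with matrices $P_y\otimes I+t\,I\otimes Q_y$. Its shape is the coordinatewise product of the two shapes.

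\begin{lemma}\label{lem:division}
For each shape, of dimension $M$, there is a \emph{generic point} whose matrix entries are algebraically independent complex polynomials in new indeterminates, and which has the following properties. The values of $\B_\K$ at this point lie in a division ring $D$ of $M\times M$ matrices. Every $z\in D$ satisfies $\val(\det z)=M\val(z)$.
\end{lemma}
\begin{proof}
Let $\zeta_j$ be a primitive $N_j$th root of unity, and let $a_j,b_j,c_{y,p,q}$ be indeterminates. Let $U_j=a_j\operatorname{diag}(1,\zeta_j,\dots,\zeta_j^{N_j-1})$, and let $V_j$ be $b_j$ times the cyclic shift. For $y\in Y_j$, put
\[
P_y=\sum_{0\le p,q<N_j}c_{y,p,q}\,U_j^pV_j^q .
\]
At $a_j=b_j=1$, the matrices $U_j^pV_j^q$ in this sum form a basis of the matrix algebra. So the entries of the $P_y$ are algebraically independent.

Let $R_\F$ be the ring generated over $\F[c]$ by all $U_j,V_j$, acting on their tensor factors. It is graded by the exponents of the $a_j$ and $b_j$. Each graded piece consists of the $\F[c]$-multiples of one invertible matrix. Comparing leading terms shows that $R_\F$ has no zero divisors. Also, $R_\K$ is a finite module over the ring of scalars $\K[c,a_j^{N_j},b_j^{N_j}]$. Inverting the nonzero scalars gives a finite-dimensional algebra without zero divisors, which is the division ring $D$.

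Two elements of $R_\K$ of valuation $0$ reduce modulo $\e$ to nonzero elements of $R_\C$. So their product has valuation $0$, and $\val$ is multiplicative on $D$. If $\val(z)=0$, then $z$ and $z^{-1}$ are both integral, whence $\val(\det z)=0$. The general case follows by scaling.
\end{proof}

By elimination over $D$, a matrix over $\B_\K$ has rank $\rho M$ at the generic point, for an \emph{integer} $\rho$. It then has a $\rho\times\rho$ submatrix that is invertible there. Its rank at any other point of the same shape is at most $\rho M$.

We need one result on noncommutative rank.

\begin{theorem}[Derksen and Makam~\cite{DM17}]\label{thm:DM}
Let $A_0,\dots,A_n\in\C^{r\times r}$, and suppose that $\dim\sum_iA_iW\ge\dim W$ for every subspace $W\subseteq\C^r$. Then for every $N\ge r$ there are $N\times N$ matrices $P_i$ such that $\sum_iA_i\otimes P_i$ is invertible.
\end{theorem}

Since $P_0$ can be taken invertible, we may assume that $P_0=I$.

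\section{Proof of the closure results}

We begin with three lemmas. The first two say that matrices of polynomial dimension are enough, and the third removes divisions.

\begin{lemma}\label{lem:shrink}
Let $H$ be a $\rho\times\rho$ matrix over $\B_\C$ whose entries are limits of ABPs over $\K$ of total size $\sigma$. If $H$ is invertible at some point, then it is invertible at a complex point with all $N_j\le2\sigma+1$.
\end{lemma}
\begin{proof}
Let $H$ be invertible at a complex point $P$ of dimension $M$, with $N_j>2\sigma+1$. We show that $N_j$ can be decreased by one. Put $m=M/N_j$. Obtain $P^\circ$ from $P$ by setting to zero the last row and column of each $P_y$ with $y\in Y_j$. Obtain $P^-$ by deleting them.

Consider an ABP of size $\sigma'$ with adjacency matrix $L$, computing $g$. The nonzero entries of $L(P)-L(P^\circ)$ are covered by $\sigma'm$ rows and $\sigma'm$ columns. Hence
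\[
(I-L(P))^{-1}-(I-L(P^\circ))^{-1}
\]
has rank at most $2\sigma'm$, and so does its block $g(P)-g(P^\circ)$. This bound passes to the limit $\e\to0$. Summing over the entries of $H$ gives $\rank H(P^\circ)\ge\rho N_jm-2\sigma m$.

The matrix $H(P^\circ)$ is the direct sum of $H(P^-)$ and a $\rho m\times\rho m$ matrix. Therefore
\[
\rank H(P^-)\ \ge\ \rho(N_j-1)m-2\sigma m\ >\ (\rho-1)(N_j-1)m .
\]
By Lemma~\ref{lem:division}, the generic rank for the shape of $P^-$ is a multiple of $(N_j-1)m$. So it is full, and $H$ is invertible at some complex point of this shape.
\end{proof}

For a square matrix $H$ over a single tape $\K\langle Y\rangle$, let $\nu_N(H)$ be $1/N$ times the valuation of its determinant at the generic point of dimension $N$. The empty matrix has $\nu_N=0$. The next lemma is the form of Hirai's duality~\cite{Hir19} that we need.

\begin{lemma}\label{lem:splitting}
If the entries of $H$ have ABPs of total size $\sigma$, then $\nu_N(H)$ is the same for all $N\ge2\sigma$.
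\end{lemma}
\begin{proof}
Take the direct sum of the matrices $I-L$ of these ABPs, and border it by constant rows and columns that select the sources and sinks. This gives an $r\times r$ matrix $\Lambda$ of affine forms, with $r\le2\sigma$, such that $\det\Lambda(P)=\pm\det H(P)$ at every point. We may assume that some $\nu_N(H)$ is finite.

Consider the pairs $A,B\in\mathrm{GL}_r(\K)$ for which $A\Lambda B$ is integral. The integer $\val\det A+\val\det B$ is at least $-\nu_N(H)$, so we can choose a pair that minimizes it.

We claim that the reduction of $A\Lambda B$ modulo $\e$ satisfies the hypothesis of Theorem~\ref{thm:DM}. Otherwise, after complex changes of basis, it has an $a\times b$ zero block with $a+b>r$. Multiply these $a$ rows by $\e^{-1}$ and the other $r-b$ columns by $\e$. The matrix stays integral, and the minimized quantity changes by $r-a-b<0$, a contradiction.

So the reduction is generically invertible in every dimension $N\ge r$. For all these $N$, we get $\nu_N(H)=-\val\det A-\val\det B$.
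\end{proof}

Now let $X$ be one more tape, and let $(b_w)_{w\in X^*}$ be elements of $\B_\F$. Given words $u_1,\dots,u_\rho$ and $v_1,\dots,v_\rho$, define
\[
H_0=(b_{u_iv_j})_{i,j},\qquad H_x=(b_{u_ixv_j})_{i,j},\qquad r_u=(b_{uv_j})_j,\qquad c_v=(b_{u_iv})_i ,
\]
where $r_u$ is a row and $c_v$ is a column. Writing $\emptyset$ for the empty word, define for $w=x_1\cdots x_m$ the rational expression
\begin{equation}\label{eq:R}
R_w=r_\emptyset\,(H_0^{-1}H_{x_1})\cdots(H_0^{-1}H_{x_m})\,H_0^{-1}c_\emptyset .
\end{equation}

\begin{lemma}\label{lem:nodiv}
Let $\F$ be $\C$ or $\K$. Suppose that all $b_w$ are homogeneous of degree $e\le d$ and have ABPs of size $S$. Suppose also that $H_0$ is invertible at a complex point $P$ of dimension $M$. Then there are $\tilde b_w\in\B_\F$, homogeneous of degree $e$, such that:
\begin{enumerate}
\item For each $m\le d$, the polynomial $\sum_{|w|=m}\tilde b_w\,w$ has an ABP of size $S\cdot(nd\rho M)^{O(1)}$.
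\item For every complex point $Q$, the matrix $(b_w-\tilde b_w)(Q)$ is a submatrix of the coefficient of $t^e$ in the power series $(b_w-R_w)(P+tQ)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The assignment $\varphi(y)=y(P)+yI_M$ respects the commutation relations. So it defines a homomorphism from $\B_\F$ to the $M\times M$ matrices over $\B_\F$. The degree-$e$ part of $\varphi(b_w)$ is $b_wI_M$. Replacing each vertex by $M$ copies shows that the entries of $\varphi(b_w)$ have ABPs of size $SM$.

The constant term $C=H_0(P)$ of $\varphi(H_0)$ is invertible. Hence $\varphi(R_w)$ is defined as a matrix of formal power series. Let $\tilde b_w$ be the degree-$e$ part of its $(1,1)$ entry. Applying $\varphi$ and then substituting $tQ$ is the same as evaluating at $P+tQ$, up to the order of the tensor factors. This proves the second item.

Up to degree $e$, the inverse of $\varphi(H_0)$ agrees with
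\[
J=\sum_{i=0}^{e}\bigl(I-C^{-1}\varphi(H_0)\bigr)^iC^{-1}.
\]
So the polynomial in the first item is the component of degree $e$, in the variables of $\B_\F$, of the $(1,1)$ entry of
\[
\varphi(r_\emptyset)\Bigl(J\sum_{x\in X}\varphi(H_x)\,x\Bigr)^{m}J\,\varphi(c_\emptyset).
\]
Series and parallel composition and Observation~\ref{obs:ops} give the size bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tapes}}

Fix $n$ and a degree bound $d$. Let $T(k,s)$ be the largest ABP size needed for the limit of an integral polynomial of degree at most $d$ that has a $k$-tape ABP of size $s$. Clearly $T(0,s)\le2$. We show that
\begin{equation}\label{eq:rec}
T(k,s)\ \le\ (nsd)^{O(k)}\cdot T\bigl(k-1,\ s(d+1)^2\bigr).
\end{equation}
The theorem follows on taking $d=s$, since all size arguments in the resulting $k$ steps are $s^{O(k)}$.

Put $X=X_k$, and let $\B$ be the algebra of the other tapes. We treat separately the at most $d+1$ components of $g$ that are homogeneous in the variables of $\B$. So assume that $g$ has degree exactly $e$ in these variables, that it has an ABP of size $s(d+1)$, and that $f\ne0$. Each $g_w$ is integral and has an ABP of size $s(d+1)^2$. Hence each $f_w$ has an ABP over $\C$ of size
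\[
S=T\bigl(k-1,\ s(d+1)^2\bigr).
\]

Let $H=(f_{uv})_{u,v\in X^*}$. It has finitely many nonzero entries. By Observation~\ref{obs:hankel}, the matrix $(g_{uv})$ has rank at most $s(d+1)M$ at every complex point of dimension $M$. The same then holds for its limit $H$.

Let $\rho$ be the maximum, over all shapes, of the generic rank of $H$ divided by the dimension. By Lemma~\ref{lem:division}, $\rho$ is an integer, and $1\le\rho\le s(d+1)$. Some $\rho\times\rho$ submatrix $H_0$ of $H$ is invertible at some point. Its entries are limits of ABPs of total size at most $\rho^2s(d+1)^2$. By Lemma~\ref{lem:shrink}, $H_0$ is invertible at a complex point $P$ of dimension $M=(sd)^{O(k)}$.

Use the notation of~\eqref{eq:R} with $b_w=f_w$. Consider any point, of any shape and over any extension field of $\C$, at which $H_0$ is invertible. By the choice of $\rho$, the matrices $H$ and $H_0$ have the same rank there. So the Schur complement vanishes:
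\[
f_{uv}=r_uH_0^{-1}c_v\qquad\text{for all }u,v.
\]
Taking $v=xv_j$ for $j=1,\dots,\rho$ gives $r_{ux}=r_uH_0^{-1}H_x$. Taking $v=\emptyset$ gives $f_w=r_wH_0^{-1}c_\emptyset$. Thus $f_w=R_w$ at every such point.

This applies to $P+tQ$ for every complex point $Q$. By the second item of Lemma~\ref{lem:nodiv}, $f_w-\tilde b_w$ vanishes at all complex points, so it is zero. The first item, summed over $m\le d$, gives an ABP for $f$ of size $S\cdot(nsd)^{O(k)}$. This proves~\eqref{eq:rec}. \qed

\subsection{Proof of Theorem \ref{thm:skew}}

The main step is a version of the preceding argument that works modulo integral polynomials. Its two hypotheses concern two different representatives of the same polar part.

\begin{lemma}\label{lem:interpolation}
Let $e,m\le d$. For $w\in X^m$, let $a_w,b_w\in\K\langle Y\rangle$ be homogeneous of degree $e$, with $a_w\equiv b_w$. Suppose that:
\begin{enumerate}
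\item For each $j$, the matrix $(a_{uv})_{|u|=j,\,|v|=m-j}$ is a product of a matrix with $S$ columns and a matrix with $S$ rows, both over $\K\langle Y\rangle$.
\item Each $b_w$ has an ABP of size $S$.
\end{enumerate}
Then some $2$-tape ABP over $\K$ of size $(nSd)^{O(1)}$ computes a polynomial of bidegree $(e,m)$ that is congruent to $\sum_wa_w\,w$.
\end{lemma}
\begin{proof}
Set $a_w=b_w=0$ for $|w|\ne m$. Put $A=(a_{uv})$ and $H=(b_{uv})$, indexed by all words. Then $A\equiv H$, and $A$ factors through dimension $S'=S(m+1)$.

\begin{claim}
For each $N$, the minimum of $\nu_N$ over the square submatrices of $H$, including the empty one, is attained by a submatrix of size at most $S'$.
\end{claim}
\begin{proof}
Work at the generic point of dimension $N$, with its division ring $D$. Let $H_0$ be a minimizer of least size, and let $A_0$ be the corresponding submatrix of $A$. As $\nu_N(H_0)\le0$, the matrix $H_0$ is invertible.

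Suppose its size exceeds $S'$. Then $A_0\xi=0$ for some column $\xi$ over $D$ with $\val(\xi)=0$. The column $H_0\xi=(H_0-A_0)\xi$ is integral. Since $\xi=H_0^{-1}(H_0\xi)$, some entry $z\in D$ of $H_0^{-1}$ has $\val(z)\le0$. By Jacobi's identity for complementary minors, $\det z=\pm\det H_1/\det H_0$, where $H_1$ arises from $H_0$ by deleting one block row and one block column. Lemma~\ref{lem:division} gives $\nu_N(H_1)\le\nu_N(H_0)$, contradicting the choice of $H_0$.
\end{proof}

Put $N_0=2S(S')^2$. By Lemma~\ref{lem:splitting}, the value of $\nu_N$ on submatrices of size at most $S'$ does not depend on $N\ge N_0$. So a single submatrix $H_0$, of size $\rho\le S'$, minimizes $\nu_N$ for all $N\ge N_0$. Let $\nu$ be the minimum. If $H_0$ is empty, then all $b_w$ are integral and we output $0$: indeed, each $b_w$ is then integral at generic points of all large dimensions, by Lemma~\ref{lem:division}, and~\eqref{eq:test} applies. Otherwise we use the notation of~\eqref{eq:R}.

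\begin{claim}\label{clm:integral}
At the generic point of any dimension $N\ge N_0$, the matrix $b_w-R_w$ is integral for every $w$.
\end{claim}
\begin{proof}
Replacing the $i$th block column of $H_0$ by $c_v$ multiplies the determinant by the determinant of the $i$th entry of $H_0^{-1}c_v$. Adjoining the row $u$ and the column $v$ multiplies it by $\det(b_{uv}-r_uH_0^{-1}c_v)$. In each case the new matrix is singular or is, up to order, a submatrix of $H$. By minimality and Lemma~\ref{lem:division},
\[
H_0^{-1}c_v\ \text{ is integral}\qquad\text{and}\qquad b_{uv}\equiv r_uH_0^{-1}c_v .
\]
Hence $H_0^{-1}H_x$ and $H_0^{-1}c_\emptyset$ are integral, $r_{ux}\equiv r_uH_0^{-1}H_x$, and $b_w\equiv r_wH_0^{-1}c_\emptyset$. Congruences survive multiplication by integral matrices, so the claim follows by induction on $|w|$.
\end{proof}

In each dimension $N\ge N_0$, regard $\Delta=\e^{-N\nu}\det H_0$ as a polynomial in the matrix entries of the point. It has valuation $0$. Choose a complex point $P$ of dimension $N_0$ with $\val\Delta(P)=0$.

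Let $Q$ be any complex point, and let $N$ be the dimension of $P+tQ$. For $|w|=m$, the entries of $\Delta^{m+1}(b_w-R_w)$ are polynomials in the matrix entries of a point of dimension $N$. By Claim~\ref{clm:integral}, they have integral coefficients. Moreover, $\Delta(P+tQ)$ is an integral polynomial in $t$. Its constant term is a power of $\Delta(P)$, and so has valuation $0$. Therefore the power series $(b_w-R_w)(P+tQ)$ has integral coefficients.

Apply Lemma~\ref{lem:nodiv} over $\K$. Its second item and~\eqref{eq:test} give $\tilde b_w\equiv b_w\equiv a_w$. Its first item gives the required ABP.
\end{proof}

\paragraph*{Skew circuits as programs on two tapes.}
Let the noncommuting variables be $z_1,\dots,z_n$, where we may assume $n\le s$. Take tapes $Y=\{y_1,\dots,y_n\}$ and $X=\{x_1,\dots,x_n\}$, and define a linear map $\mu$ by
\[
\mu(y_{i_1}\cdots y_{i_c}\;x_{j_1}\cdots x_{j_m})=z_{i_1}\cdots z_{i_c}\,z_{j_m}\cdots z_{j_1}.
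\]
Then $\mu(y_iG)=z_i\,\mu(G)$ and $\mu(x_iG)=\mu(G)\,z_i$.

A skew circuit of size $s$ computes $\mu(G)$ for a $2$-tape ABP $G$ of size $O(s)$. To see this, use the gates as vertices and the output as the source. A gate $z_i\cdot h$ gets an edge labelled $y_i$ to $h$, and a gate $h\cdot z_i$ gets an edge labelled $x_i$. Sums and scalar multiples give constant edges. An input gate gets an edge to a new sink, labelled by its constant or by the corresponding $y_i$. Conversely, the two identities for $\mu$ turn a $2$-tape ABP of size $S$ into a skew circuit of size $O(nS^2)$ for its image.

So write $g=\mu(G)$. Treating the $O(s)$ homogeneous components separately, assume that $G$ is homogeneous of degree $d$ and has an ABP of size $s^{O(1)}$. Let $G^{(c)}$ be its component of bidegree $(c,d-c)$ in $(Y,X)$. The map $\mu$ is a bijection from the monomials of this bidegree to the words of length $d$. Let $\pi_c$ be the inverse linear map. Put
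\[
g_{\le c}=\mu\bigl(G^{(0)}+\dots+G^{(c)}\bigr),\qquad g_{>c}=g-g_{\le c}.
\]

\begin{claim}\label{clm:correction}
For $0\le c<d$, there is a homogeneous polynomial $p_c$ of degree $d$ such that $p_c\equiv g_{\le c}$, and such that $\pi_c(p_c)$ and $\pi_{c+1}(p_c)$ have $2$-tape ABPs of size $s^{O(1)}$ over $\K$.
\end{claim}
\begin{proof}
Put $m=d-c$, and write
\[
\pi_c(g_{\le c})=\sum_{|w|=m}a_w\,w,\qquad \pi_c(-g_{>c})=\sum_{|w|=m}b_w\,w .
\]
Since $g$ is integral, $a_w\equiv b_w$. For $w\in X^*$, let $\overleftarrow{w}$ be the reversed word with each $x_i$ replaced by $y_i$.

The terms of $g_{\le c}$ come from the terms of $G$ with at least $m$ letters from $X$. So $a_w=\sum_{w'\in X^*}G_{ww'}\,\overleftarrow{w'}$. By Observation~\ref{obs:hankel} applied to $G$,
\[
a_{uv}=\alpha_u\cdot\sum_{w'}\beta_{vw'}\,\overleftarrow{w'} .
\]
This is the first hypothesis of Lemma~\ref{lem:interpolation}.

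The terms of $g_{>c}$ come from the terms of $G$ with fewer than $m$ letters from $X$. So $-b_w$ is a sum over the $m$ factorizations $w=w'w''$ with $w''$ nonempty. The summand is the polynomial $h$ such that $h\,\overleftarrow{w''}$ consists of the terms of $G_{w'}$ that end in $\overleftarrow{w''}$. By Observation~\ref{obs:ops}, $b_w$ has an ABP of size $s^{O(1)}$. This is the second hypothesis.

Let $p_c$ be the image under $\mu$ of the polynomial given by Lemma~\ref{lem:interpolation}. Then $p_c\equiv g_{\le c}$, and $\pi_c(p_c)$ has a small ABP. Write $\pi_c(p_c)=\sum_ih_ix_i$ according to the last letter from $X$. Then $\pi_{c+1}(p_c)=\sum_ih_iy_i$, which has a small ABP by Observation~\ref{obs:ops}.
\end{proof}

Set $p_{-1}=p_d=0$ and $g_{\le-1}=0$. Since $g_{\le d}=g$ is integral, we have $p_c\equiv g_{\le c}$ for all $-1\le c\le d$. Define
\[
h_c=\mu(G^{(c)})+p_{c-1}-p_c\qquad(0\le c\le d).
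\]
The corrections telescope, so $g=\sum_ch_c$. Each $h_c$ is integral, because
\[
h_c\equiv\mu(G^{(c)})+g_{\le c-1}-g_{\le c}=0 .
\]
By Claim~\ref{clm:correction}, $\pi_c(h_c)$ has a $2$-tape ABP of size $s^{O(1)}$ over $\K$. By Theorem~\ref{thm:tapes}, its limit $F^{(c)}$ has one of size $s^{O(1)}$ over $\C$. Hence $f=\mu\bigl(\sum_cF^{(c)}\bigr)$ has a skew circuit of size $s^{O(1)}$. \qed

\subsection{Proof of Corollary \ref{cor:ordered}}

Read the approximating program as a $k$-tape ABP whose tapes are the $k$ classes. In every monomial that it produces, the word on each tape is sorted. Distinct sorted monomials remain distinct when all variables commute. So the $k$-tape polynomial has the same coefficients as the commutative one, and its limit exists. Apply Theorem~\ref{thm:tapes}, and then let the variables commute. \qed

\subsection{Proof of Proposition \ref{prop:proofs}}\label{sec:proofs}

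An equational proof over a commutative ring $R$ is a sequence of equations $F=G$ between circuits. Its size is the total size of these circuits. There are three kinds of axioms:
\begin{itemize}
\item instances of the commutative ring laws;
\item equations between circuits that unfold to the same formula;
\item equations $a=b+c$ and $a=b\cdot c$ between constants that hold in $R$.
\end{itemize}
The rules are symmetry, transitivity, and adding or multiplying two equations.

Take $R=\C[\e]/(\e^q)$, and lift every constant in the proof to its representative of degree less than $q$. Then, for each line $F=G$, the polynomial $F-G$ is divisible by $\e^q$. Define the \emph{defect} of the line to be the value of $\e^{-q}(F-G)$ at $\e=0$.

Axioms of the first two kinds have defect $0$, and those of the third kind have constant defect. Symmetry negates the defect. Transitivity and addition add defects. If $F_1=G_1$ and $F_2=G_2$ have defects $\delta_1$ and $\delta_2$, then their product has defect
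\[
\delta_1\cdot F_2|_{\e=0}+G_1|_{\e=0}\cdot\delta_2 .
\]
So one circuit of size $O(t)$ over $\C$ computes all defects.

The last line is $\Phi'=0$, where $\Phi'$ is $\Phi$ with its constants truncated. Corresponding constants of $\Phi$ and $\Phi'$ differ by multiples of $\e^q$. Applying the rules for sums and products gate by gate computes the defect of $\Phi=\Phi'$ in size $O(s)$. The sum of the defects of $\Phi=\Phi'$ and $\Phi'=0$ is $f$. \qed

\begin{thebibliography}{BIMPS20}

\bibitem[ACM24]{ACM24}
V.~Arvind, A.~Chatterjee and P.~Mukhopadhyay. Trading determinism for noncommutativity in Edmonds' problem. \emph{FOCS}, 2024.

\bibitem[BIMPS20]{BIMPS20}
M.~Bl\"aser, C.~Ikenmeyer, M.~Mahajan, A.~Pandey and N.~Saurabh. Algebraic branching programs, border complexity, and tangent spaces. \emph{CCC}, 2020.

\bibitem[B\"ur04]{Bur04}
P.~B\"urgisser. The complexity of factors of multivariate polynomials. \emph{Foundations of Computational Mathematics} 4, 2004.

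\bibitem[CGGR23]{CGGR23}
A.~Chatterjee, S.~Ghosh, R.~Gurjar and R.~Raj. Border complexity of symbolic determinant under rank one restriction. \emph{CCC}, 2023.

\bibitem[Cla26]{Cla26}
Claude (Anthropic). $\mathsf{VP}\ne\mathsf{VNP}$ over every field. Preprint, 2026.

\bibitem[DDS21]{DDS21}
P.~Dutta, P.~Dwivedi and N.~Saxena. Demystifying the border of depth-3 algebraic circuits. \emph{FOCS}, 2021.

\bibitem[DM17]{DM17}
H.~Derksen and V.~Makam. Polynomial degree bounds for matrix semi-invariants. \emph{Advances in Mathematics} 310, 2017.

\bibitem[Hir19]{Hir19}
H.~Hirai. Computing the degree of determinants via discrete convex optimization on Euclidean buildings. \emph{SIAM Journal on Applied Algebra and Geometry} 3, 2019.

\bibitem[HK91]{HK91}
T.~Harju and J.~Karhum\"aki. The equivalence problem of multitape finite automata. \emph{Theoretical Computer Science} 78, 1991.

\bibitem[HT15]{HT15}
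P.~Hrube\v{s} and I.~Tzameret. Short proofs for the determinant identities. \emph{SIAM Journal on Computing} 44, 2015.

\bibitem[HW15]{HW15}
P.~Hrube\v{s} and A.~Wigderson. Non-commutative arithmetic circuits with division. \emph{Theory of Computing} 11, 2015.

\bibitem[IQS18]{IQS18}
G.~Ivanyos, Y.~Qiao and K.~V.~Subrahmanyam. Constructive non-commutative rank computation is in deterministic polynomial time. \emph{Computational Complexity} 27, 2018.

\bibitem[LMS16]{LMS16}
N.~Limaye, G.~Malod and S.~Srinivasan. Lower bounds for non-commutative skew circuits. \emph{Theory of Computing} 12, 2016.

\bibitem[MP08]{MP08}
G.~Malod and N.~Portier. Characterizing Valiant's algebraic complexity classes. \emph{Journal of Complexity} 24, 2008.

\bibitem[MS01]{MS01}
K.~Mulmuley and M.~Sohoni. Geometric complexity theory I: An approach to the P vs.\ NP and related problems. \emph{SIAM Journal on Computing} 31, 2001.

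\bibitem[Nis91]{Nis91}
N.~Nisan. Lower bounds for non-commutative computation. \emph{STOC}, 1991.

\bibitem[OAI26]{OAI26}
OpenAI. Circuit lower bounds for Hamiltonian cycle and the permanent. Preprint, November 2026.

\bibitem[Raz26]{Raz26}
R.~Raz. Exponential lower bounds for non-commutative circuits. arXiv:2612.06725, 2026.

\end{thebibliography}
\end{document}
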